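\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\MMS}{MMS}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}

\title{Maximin Shares from Partial Rankings: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Halpern and Shah bounded the fraction of the maximin share that can be guaranteed
to $n$ additive agents who rank only their $k$ favorite goods. We give a short,
self-contained proof of their entire theorem. Both guarantees come from one
explicit rule: agent $i$ picks a good in every $i$-th round. All three
impossibility results come from one inequality. The proof also improves their
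factor $1/(2H_n)$ to $1/(H_n+1)$, where $H_n$ is the $n$-th harmonic number.
\end{abstract}

\section{Introduction}\label{sec:intro}

When $m$ indivisible goods are divided among $n$ agents, a standard benchmark for
an agent is her \emph{maximin share} (MMS): the value she can secure by forming
$n$ bundles and keeping the worst one \citep{Bud11}. It may be impossible to give
every agent her full share, but for additive valuations a constant fraction of it
can always be given \citep{KPW18}.

That guarantee uses numerical values, which agents may be unable to supply. How
much of it survives if each agent only lists her $k$ favorite goods in order? This
is the subject of the main theorem of \citet[Theorem~5]{HS21}. For $m>n$, they
show that no positive fraction can be guaranteed when $k<n-1$, and that the best
fraction is $1/\floor{(m-n+2)/2}$ when $k=n-1$. When $k\ge n$, they show that the
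best fraction lies between
\begin{equation}\label{eq:hs}
  \frac{k-n+1}{m-n+1}\cdot\frac{1}{2H_n}
  \qquad\text{and}\qquad
  \frac{k}{H_n(m-n)-(m-k)},
\end{equation}
where $H_n=1+\frac12+\dots+\frac1n$. In particular, complete rankings yield a
$\Theta(1/\log n)$ fraction in the worst case over $m$.

The difficult part is the guarantee for $k\ge n$. Their proof prescribes a
deadline for each pick of each agent, and then has to show that all the deadlines
can be met together. We write down a sequence of picks directly, so that there is
no feasibility to prove.

\subsection{Our Contribution}\label{sec:contrib}

Our rule runs in rounds $0,1,2,\dots$, and agent $i$ picks in the rounds divisible
by $i$. Rounds $1,\dots,r$ then contain $\sum_{s=1}^n\floor{r/s}\le rH_n$ picks,
and this count is what drives the guarantee. It replaces the deadlines, the appeal
to earliest-deadline-first scheduling, and the floor-sum inequality that is the
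technical core of the original proof \citep[Lemma~3]{HS21}. The same rule is
optimal for $k=n-1$. On the negative side, we replace three separate arguments by
a single inequality that holds for every $k$.

The result is Theorem~\ref{thm:mms}, which contains every part of the theorem of
Halpern and Shah and sharpens both bounds in \eqref{eq:hs}. Its proof uses no
outside result.

Halpern and Shah also combine their guarantee with $O(n^2)$ distortion of social
welfare. For this they need a stronger floor-sum inequality, proved by case
analysis, numerical evaluation and induction (their Lemma~5). With our rule, it is
enough to let one agent pick in every round (Theorem~\ref{thm:distortion}).

\subsection{Related Work}\label{sec:related}

\citet{ABM16} introduced the deadline approach and proved the upper bound $1/H_n$
for complete rankings. We keep their way of turning regularly spaced picks into an
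MMS guarantee, and their use of identical rankings as the hard profile. From
\citet{HS21} we keep the truncation after $k$ picks, the pigeonhole argument for
the guarantee at $k=n-1$, and the idea of making an agent's own unranked goods
worthless.

The closest later work that we know of is by \citet{BFM26}, who obtain
$1/(H_{n-1}+2)$-MMS from complete rankings with a mechanism that is truthful in
expectation. They give each agent one good, split the other goods fractionally in
proportions $1/(iH_n)$, and apply a theorem that rounds a fractional allocation at
a cost of at most one good per agent. Without the steps that serve truthfulness,
their argument gives $1/(H_n+1)$, so we do not claim this constant as new for
$k=m$. Our agents pick at the same harmonic rates, but we need neither fractional
allocations nor a rounding theorem, and we cover partial rankings.

The sequence itself belongs to a known family. It is the weighted picking sequence
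of \citet{CISZ21} for the weights $1/i$, which corresponds to Adams's method of
apportionment \citep{CSS21}. Those papers study agents with unequal entitlements.
Here entitlements are equal, and the weights compensate the agents who come late
in the opening round.

\section{Model}\label{sec:model}

There are agents $1,\dots,n$ and a set $M$ of $m$ goods. We assume $n\ge2$, since
a lone agent takes everything. Agent $i$ has a nonnegative additive valuation
$v_i$, scaled so that $v_i(M)=1$. For a fixed $k$ with $0\le k\le m$, each agent
reports a \emph{top-$k$ ranking}, which is a list of $k$ goods. A valuation is
\emph{consistent} with the list if its values are nonincreasing along the list and
no unranked good is worth more than a ranked one.

An \emph{allocation} $A=(A_1,\dots,A_n)$ is a partition of $M$ in which agent $i$
receives $A_i$. A \emph{rule} chooses an allocation from the rankings alone. Its
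\emph{distortion} is the supremum, over rankings and consistent valuations, of the
optimal social welfare $\max_B\sum_i v_i(B_i)$ divided by the welfare
$\sum_i v_i(A_i)$ of the chosen allocation.

\begin{definition}[MMS]
Let $\MMS_i$ be the maximum of $\min_j v_i(P_j)$ over partitions
$(P_1,\dots,P_n)$ of $M$. A partition attaining it is a \emph{maximin partition}
for $i$. A rule \emph{guarantees $\alpha$-MMS} if its output always satisfies
$v_i(A_i)\ge\alpha\MMS_i$, for every agent $i$ and every consistent $v_i$.
\end{definition}

A randomized rule must meet this condition in every allocation that it may return,
so the impossibility results below apply to randomized rules as well.

In a \emph{pick}, an agent takes her highest-ranked remaining good. At each of the
first $k$ picks, fewer than $k$ goods are gone. Such a good therefore exists, and
no remaining good is worth more to her.

\section{MMS}\label{sec:mms}

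Both guarantees are achieved by the following rule.

\begin{definition}[Sieve rule]
In round $r=0,1,2,\dots$, each agent $i$ such that $i$ divides $r$ makes one pick,
larger indices going first. Picking stops after $k$ picks in total, and agent $1$
receives the leftover goods.
\end{definition}

Everyone picks in round $0$. For $n=4$, the sequence begins
\[
  4\,3\,2\,1 \mid 1 \mid 2\,1 \mid 3\,1 \mid 4\,2\,1 \mid 1 \mid 3\,2\,1 \mid \cdots
\]

\begin{theorem}\label{thm:mms}
Let $m>n$, and let $\alpha^*$ be the largest $\alpha\in[0,1]$ such that some rule
guarantees $\alpha$-MMS from top-$k$ rankings.
\begin{itemize}
\item For $k<n-1$, we have $\alpha^*=0$.
\item For $k=n-1$, we have $\alpha^*=1/\floor{\frac{m-n+2}{2}}$.
\item For $k\ge n$, we have
\[
  \frac{k-n+1}{m-n+1}\cdot\frac{1}{H_n+1}
  \;\le\;\alpha^*\;\le\;
  \frac{k}{H_n(m-n+1)-(m-k)}.
\]
\end{itemize}
\end{theorem}

The last item implies the bounds in \eqref{eq:hs}, since both of its denominators
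are larger than the corresponding ones there.

\begin{proof}
We first analyze the sieve rule. Fix an agent $i$, and let $R$ be the set of
$m-n+i$ goods that remain after the first $n-i$ picks. Those picks touch at most
$n-i$ bundles of her maximin partition, so
\begin{equation}\label{eq:survive}
  R\text{ contains $i$ disjoint bundles, each worth at least $\MMS_i$ to her.}
\end{equation}
Let $x_0\ge x_1\ge\cdots$ be her values for the goods in $R$. Number the picks
$0,1,2,\dots$, starting from her own pick in round $0$. The picks that take place
are those with numbers below $K=k-n+i$. If pick $d<K$ is hers, she gains at least
$x_d$ from it, as only $d$ goods of $R$ are gone by then.

\medskip\noindent\emph{The guarantee for $k\ge n$.}
Let $L=\floor{i(H_n+1)}$, so that $L\ge i-1+iH_n$. Her pick in round $ji$ has
number at most $jL$. This is clear for $j=0$. For $j\ge1$, note that round $0$
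ends with pick $i-1$, and that agent $s$ picks $\floor{ji/s}$ times in rounds
$1,\dots,ji$. So round $ji$ ends with pick number
\begin{equation}\label{eq:count}
  i-1+\sum_{s=1}^n\floor{\frac{ji}{s}}\;\le\; i-1+jiH_n\;\le\; jL.
\end{equation}
It follows that
\begin{equation}\label{eq:value}
  v_i(A_i)\;\ge\sum_{j\ge0:\;jL<K}x_{jL}
  \;\ge\;\frac1L\sum_{d<K}x_d
  \;\ge\;\frac{k-n+i}{m-n+i}\cdot\frac{v_i(R)}{L}
  \;\ge\;\frac{k-n+1}{m-n+1}\cdot\frac{\MMS_i}{H_n+1}.
\end{equation}
The second inequality holds because $x_{jL}$ is the largest of the at most $L$
values $x_d$ with $jL\le d<(j+1)L$. The third holds because the best $K$ goods of
$R$ carry at least a $K/|R|$ fraction of its value. The last uses $k\le m$,
$L\le i(H_n+1)$, and $v_i(R)\ge i\MMS_i$ from \eqref{eq:survive}.

\medskip\noindent\emph{The guarantee for $k=n-1$.}
If $i=1$, she receives all of $R$, which is worth at least $\MMS_1$. If $i\ge2$,
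she receives a good worth $x_0$. One of the bundles in \eqref{eq:survive} has at
most $\floor{\frac{m-n+i}{i}}\le\floor{\frac{m-n+2}{2}}$ goods, so
$\MMS_i\le\floor{\frac{m-n+2}{2}}x_0$.

\medskip\noindent\emph{The upper bounds.}
Name the goods $g_1,\dots,g_m$, and let every agent report the list
$g_1,\dots,g_k$. Let $A$ be the output of a rule that guarantees $\alpha$-MMS,
where $\alpha>0$. For each $i$, at least $i$ bundles of $A$ avoid
$g_1,\dots,g_{n-i}$. By assigning the labels $1,\dots,n$ in this order, we can
therefore relabel the agents so that $A_i$ avoids $g_1,\dots,g_{n-i}$. Suppose
that $A_i$ has $p_i$ ranked and $q_i$ unranked goods, so $\sum_i p_i=k$ and
$\sum_i q_i=m-k$. We claim that
\begin{equation}\label{eq:need}
  p_i\;\ge\;\alpha\floor{\frac{m-n+i-q_i}{i}}\;\ge\;\alpha\cdot\frac{m-n+1-q_i}{i}
  \qquad\text{for every }i.
\end{equation}
The second inequality is $\floor{a/i}\ge(a-i+1)/i$ for an integer $a$. For the
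first, we may assume that the floor is positive. Let agent $i$ have value $m$ for
each of $g_1,\dots,g_{n-i}$, value $0$ for her own unranked goods, and value $1$
for each of the other $m-n+i-q_i$ goods. Up to scaling, this is a valuation
consistent with her report. Her bundle is worth $p_i$. Her maximin share is at
least the floor in \eqref{eq:need}, because she can make $g_1,\dots,g_{n-i}$
singletons and spread the goods of value $1$ evenly over $i$ more bundles. This
proves the claim.

For $k\ge n$, summing \eqref{eq:need} over $i$ and using $q_i/i\le q_i$ gives
$k\ge\alpha\bigl(H_n(m-n+1)-(m-k)\bigr)$. The factor multiplying $\alpha$ is
positive, so this is the stated bound.

For $k<n$, at least $n-k$ agents have $p_i=0$, and by \eqref{eq:need} each of them
has $q_i\ge m-n+1$. Thus $(n-k)(m-n+1)\le m-k$, that is, $(n-k)(m-n)\le m-n$. So
$\alpha>0$ forces $k=n-1$. In that case agent $1$ has $p_1=0$, and so holds all
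$m-n+1$ unranked goods. Each of the other $n-1$ agents has $q_i=0$, hence
$p_i\ge1$ by \eqref{eq:need}, and hence $p_i=1$. Now \eqref{eq:need} for $i=2$
gives $1\ge\alpha\floor{\frac{m-n+2}{2}}$.
\end{proof}

A small change to the rule also recovers the deterministic distortion guarantee in
Theorem~6 of \citet{HS21}, with the MMS fraction stated there.

\begin{theorem}\label{thm:distortion}
For $m>n$ and $k\ge n$, some deterministic rule has distortion at most $n^2$ and
guarantees $\alpha$-MMS for $\alpha=\frac{k-n+1}{m-n+1}\cdot\frac{1}{2H_n}$.
\end{theorem}

\begin{proof}
Change the sieve rule so that agent $n$ picks in every round and receives the
leftover goods. She opens each round, and a round has at most $n$ picks, so she
gets at least a $1/n$ fraction of her value for the goods taken in each round.
Hence $v_n(A_n)\ge1/n$. No allocation has welfare above $n$, so the distortion is
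at most $n^2$.

Round $0$ is unchanged, and every agent $i$ still picks in rounds $0,i,2i,\dots$.
Rounds $1,\dots,r$ now contain at most $r(H_{n-1}+1)$ picks. Thus \eqref{eq:value}
follows as before, with $H_{n-1}+1$ in place of $H_n$ throughout, including in the
definition of $L$. Finally, $H_{n-1}+2\le2H_n$, because
$2H_n-H_{n-1}=H_n+\frac1n\ge1+\frac{n-1}{n}+\frac1n=2$.
\end{proof}

\section{Discussion}\label{sec:disc}

The two halves of the proof explain the harmonic number in the same way. By
\eqref{eq:need}, an agent who misses the best $n-i$ goods may need a share of the
rest proportional to $1/i$. The sieve rule supplies goods at exactly these
relative rates, and the rates sum to $H_n$. The additional $1$ in $H_n+1$ pays for
the opening round.

For complete rankings and arbitrarily many goods, Theorem~\ref{thm:mms} places the
best guarantee between $1/(H_n+1)$ and $1/H_n$, so the sieve rule is optimal up to
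a factor tending to $1$ as $n$ grows. Our argument does not determine the exact
value for a given $n$. It would be interesting to know whether a sequence with an
equally short description attains it.

\begin{thebibliography}{9}

\bibitem[Amanatidis et~al.(2016)]{ABM16}
G.~Amanatidis, G.~Birmpas, and E.~Markakis.
On truthful mechanisms for maximin share allocations.
In \emph{Proceedings of IJCAI}, 2016. arXiv:1605.04026.

\bibitem[Babaioff et~al.(2026)]{BFM26}
M.~Babaioff, U.~Feige, and N.~Manaker Morag.
Truthful-in-expectation mechanisms for MMS approximation.
arXiv:2604.27211, 2026.

\bibitem[Budish(2011)]{Bud11}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from
equal incomes.
\emph{Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem[Chakraborty et~al.(2021a)]{CISZ21}
M.~Chakraborty, A.~Igarashi, W.~Suksompong, and Y.~Zick.
Weighted envy-freeness in indivisible item allocation.
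\emph{ACM Transactions on Economics and Computation}, 9(3), 2021.
arXiv:1909.10502.

\bibitem[Chakraborty et~al.(2021b)]{CSS21}
M.~Chakraborty, U.~Schmidt-Kraepelin, and W.~Suksompong.
Picking sequences and monotonicity in weighted fair division.
\emph{Artificial Intelligence}, 301, 2021. arXiv:2104.14347.

\bibitem[Halpern and Shah(2021)]{HS21}
D.~Halpern and N.~Shah.
Fair and efficient resource allocation with partial information.
In \emph{Proceedings of IJCAI}, 2021. Theorem and lemma numbers refer to the full
version, arXiv:2105.10064.

\bibitem[Kurokawa et~al.(2018)]{KPW18}
D.~Kurokawa, A.~D. Procaccia, and J.~Wang.
Fair enough: Guaranteeing approximate maximin shares.
\emph{Journal of the ACM}, 65(2), Article~8, 2018.

\end{thebibliography}

\end{document}
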